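\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}

\title{Zeros and irreducibility of Gutkin's Wronskian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the polynomials $(n-1)(z^{n+1}-1)-(n+1)(z^n-z)$, which come from the Wronskian of $\sin\theta$ and $\sin n\theta$. We prove the conjecture of Gutkin and Lagarias that, for every $n\ge4$, this polynomial is irreducible over $\Q$ once its roots at $\pm1$ are removed. This was previously known for almost all $n$. We deduce Gutkin's conjecture that the equations $\tan n\theta=n\tan\theta$ have no common solution in $(0,\pi/2)$ for two different $n\ge2$. We also show that the nontrivial zeros of $\Wr[\sin\theta,\sin m\theta,\sin n\theta]$ are simple. As an application, we classify the billiard tables that have an invariant curve of constant acute angle.
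\end{abstract}

\section{Introduction}

For an integer $n\ge2$, put
\begin{equation}\label{eq:S}
W_n(\theta)=\Wr[\sin\theta,\sin n\theta],\qquad
S_n(z)=(n-1)(z^{n+1}-1)-(n+1)(z^n-z).
\end{equation}
These are related by
\begin{equation}\label{eq:SW}
S_n(e^{2i\theta})=4i\,e^{i(n+1)\theta}\,W_n(\theta).
\end{equation}
On $(0,\pi/2)$, the zeros of $W_n$ are the solutions of Gutkin's equation
\begin{equation}\label{eq:tan}
\tan n\theta=n\tan\theta .
\end{equation}
Let $\eps=1$ if $n$ is odd and $\eps=0$ if $n$ is even. Removing the content and the trivial roots of $S_n$ defines a polynomial $F_n\in\Z[z]$ by
\begin{equation}\label{eq:F}
S_n(z)=2^{\eps}(z-1)^3(z+1)^{\eps}F_n(z).
\end{equation}
For example, $F_2=F_3=1$, $F_4=3z^2+4z+3$, $F_5=2z^2+z+2$ and $F_6=5z^4+8z^3+9z^2+8z+5$.

Gutkin met \eqref{eq:tan} while studying convex billiard tables on which some trajectories hit the boundary at a constant angle \cite{G93,G12}. The same equation governs cylinders that float in capillary equilibrium in every orientation \cite{G12}, and infinitesimal deformations of the circle as a bicycle curve \cite{T}. In these problems the $n$-th Fourier mode of the boundary is allowed only when the angle solves \eqref{eq:tan}. One therefore needs to know whether one angle can allow two modes.

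\begin{conjecture}[Gutkin \cite{G12}]\label{c1}
If $2\le m<n$, the equations $\tan m\theta=m\tan\theta$ and $\tan n\theta=n\tan\theta$ have no common solution in $(0,\pi/2)$.
\end{conjecture}

The question is older than \cite{G12}. According to \cite{BFLT}, it led Lagarias in 1991 to propose the following stronger statement, which he attributed to Gutkin.

\begin{conjecture}[Gutkin--Lagarias \cite{BFLT}]\label{c2}
The polynomial $F_n$ is irreducible over $\Q$ for every $n\ge4$.
\end{conjecture}

The closest earlier result known to us is due to Borisov, Filaseta, Lam and Trifonov \cite{BFLT}. They proved Conjecture~\ref{c2} for all but $O(t^{4/5+o(1)})$ integers $n\le t$. Gutkin \cite{G12} checked Conjecture~\ref{c1} for special pairs $(m,n)$. Cyr \cite{C} proved that no solution of \eqref{eq:tan} in $(0,\pi/2)$ is a rational multiple of $\pi$, that is, $F_n$ has no cyclotomic factor. Our main result removes the exceptional set.

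\begin{theorem}\label{thm:main}
For every $n\ge4$, the polynomial $F_n$ is irreducible over $\Q$.
\end{theorem}

\begin{remark}
Conjecture~\ref{c1} follows; see Theorem~\ref{thm:coprime}. We have $W_n(\theta)=-2\sin^3\theta\;C^{(2)}_{n-2}(\cos\theta)$, where $C^{(2)}_k$ is a Gegenbauer polynomial. So it also follows that two of the polynomials $C^{(2)}_k$ never share a nonzero root.
\end{remark}

Wu and Zhang \cite{WZ} prove that certain Wronskian--Hermite polynomials have simple nonzero roots. They reduce a Wronskian to a two-term expression, confine its roots by interlacing or sign-regularity, and evaluate bilinear identities at a root to control the derivative there. They do not consider trigonometric Wronskians or irreducibility.

Our treatment of $W_n$ has three similar steps, and we keep the quantitative information they give. The two-term form and the bilinear identity yield an exact formula for the discriminant of any rational factor of $F_n$. Interlacing puts the roots on the unit circle, where Hadamard's inequality bounds that discriminant. Together they show that a factorization $F_n=gh$ forces $\Res(g,h)$ to be large. On the other hand, the roots of $F_n$ are highly ramified at the primes dividing $n^3-n$, which forces $\Res(g,h)$ to be small. The two bounds are incompatible for every $n$.

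The use of Newton polygons at these primes is taken from \cite{BFLT}. Computing a discriminant from the derivative at a root is a classical device of Stieltjes and Schur \cite{S}. The new ingredient is the pair of resultant bounds, which hold however many square factors $n^3-n$ has.

Section~\ref{sec:pre} fixes notation and recalls the standard tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:zeros} treats common and multiple zeros of trigonometric Wronskians, and Section~\ref{sec:bill} gives the application to billiards.

\section{Notations and preliminaries}\label{sec:pre}

\subsection{Notations}
The letter $p$ denotes a prime, $\phi$ is Euler's function, and $x_+=\max(x,0)$. We write $v=v_p$ for the valuation on $\overline{\Q}_p$ with $v(p)=1$, and $K$ for the maximal unramified extension of $\Q_p$. A \emph{unit} is an element of valuation zero. For fixed $n\ge4$ we set $F=F_n$ and
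\begin{gather*}
\ell=\frac{n-1}{2^\eps},\qquad N=\frac{n(n^2-1)}{4^\eps},\qquad N^*=2^{1-\eps}N,\qquad
n_0=n-\eps,\qquad w=\frac{n+1+\eps}{2^\eps},\\
A(z)=\frac{(n+1)z-(n-1)}{2^\eps},\qquad B(z)=\frac{(n+1)-(n-1)z}{2^\eps},\qquad S=\frac{S_n}{2^\eps}.
\end{gather*}
Then $\deg F=n_0-2$, and
\begin{equation}\label{eq:w}
N^*<2w^3,\qquad N/\ell\ge wn_0,\qquad n_0\ge w-1 .
\end{equation}

\subsection{Discriminants and prime sums}
Let $g$ and $h$ have degrees $d,d'$, let $a$ be the leading coefficient of $g$, and let $\alpha$ run over the roots of $g$. Then
\begin{equation}\label{eq:resdisc}
|\Res(g,h)\,\disc g|=|a|^{d+d'-2}\prod_\alpha|(gh)'(\alpha)| .
\end{equation}
If all roots of $g$ lie on the unit circle, Hadamard's inequality for the Vandermonde determinant gives (compare \cite{M})
\begin{equation}\label{eq:had}
|\disc g|\le |a|^{2d-2}d^{\,d}.
\end{equation}
We also use two estimates of Rosser and Schoenfeld \cite[Theorems 9 and 13]{RS}, valid for all $x>0$:
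\begin{equation}\label{eq:RS}
\sum_{p\le x}\log p<1.01624\,x,\qquad \sum_{p^k\le x,\ k\ge2}\log p<1.42620\,\sqrt x .
\end{equation}

\subsection{Newton polygons}
For $P(t)=\sum c_kt^k\in\overline{\Q}_p[t]$ and $\tau>0$, put $v_\tau(P)=\min_k\,(v(c_k)+k\tau)$. Then $v_\tau(P_1P_2)=v_\tau(P_1)+v_\tau(P_2)$. The least index attaining the minimum is the number of roots with $v(t)>\tau$, and the greatest is the number with $v(t)\ge\tau$ \cite[Chapter 6]{R}. This gives the following form of Rouch\'e's theorem.

\begin{lemma}\label{lem:rouche}
If $v_\tau(P_1)<v_\tau(P_2)$, then $P_1$ and $P_1+P_2$ have equally many roots with $v(t)=\tau$, and equally many with $v(t)>\tau$.
\end{lemma}

If a finite subset of $\overline{\Q}_p\setminus\{0\}$ is stable under $\operatorname{Gal}(\overline{\Q}_p/K)$, the product of its elements lies in $K$. The sum of their valuations is therefore an integer. We refer to this as \emph{integrality}.

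\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The two-term reduction and the elementary cases}

By \eqref{eq:S}, $S$ has the two-term form
\begin{equation}\label{eq:two}
S=A-z^nB .
\end{equation}
Differentiating, and using $4^\eps AB=4z-(n^2-1)(z-1)^2$, we obtain the bilinear identity
\begin{equation}\label{eq:bil}
S'A-SA'=Nz^{n-1}(z-1)^2 .
\end{equation}
The coefficients $\ell$ and $(n+1)/2^\eps$ of $A$ are coprime, and $z^{n+1}S(1/z)=-S(z)$. Hence $F$ is primitive and reciprocal, with leading coefficient $\ell$. Taylor expansion of \eqref{eq:F} at $\pm1$ gives
\begin{equation}\label{eq:val}
F(1)=\frac N6,\qquad F(-1)=\begin{cases}n/2,&n\text{ even},\\ (n^2-1)/8,&n\text{ odd}.\end{cases}
\end{equation}

\begin{lemma}\label{lem:roots}
\begin{enumerate}
\item[(a)] The complex roots of $F$ are simple and nonreal, and they lie on the unit circle.
\item[(b)] Every root $\alpha$ of $F$ satisfies
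\begin{equation}\label{eq:der}
F'(\alpha)\,\alpha B(\alpha)(\alpha-1)(\alpha+1)^\eps=N .
\end{equation}
\item[(c)] If $p\nmid\ell$, all roots of $F$ in $\overline{\Q}_p$ are units. If $p\mid\ell$, exactly one root has negative valuation and exactly one has positive valuation.
\item[(d)] If $\alpha$ is a unit root, then $\sum_\beta v(\alpha-\beta)\le v(N)$, where $\beta$ runs over the other unit roots.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of $\sin n\theta/\sin\theta$ is $W_n/\sin^2\theta$. By Rolle's theorem, $W_n$ has a zero between any two consecutive points $j\pi/n$, $1\le j\le n-1$. By \eqref{eq:SW}, these zeros give $n-2$ distinct roots of $S$ on the unit circle, all different from $1$. Together with the triple root $1$ they exhaust the roots of $S$. Now \eqref{eq:val} gives (a).

For (b), evaluate \eqref{eq:bil} at $\alpha$ and use $A(\alpha)=\alpha^nB(\alpha)$.

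If $p\mid\ell$, the coefficient of $z^n$ in $S$ is prime to $p$. So the degree of $F$ drops by exactly one modulo $p$. Since $F$ is reciprocal, (c) follows.

By (c), the sum in (d) equals $v(F'(\alpha))$. The other factors in \eqref{eq:der} are integral, which proves (d).
\end{proof}

\begin{lemma}\label{lem:norm}
Let $g\in\Z[z]$ be a divisor of $F$ of degree $d\ge1$, with leading coefficient $a>0$. Then
\begin{equation}\label{eq:norm}
a\prod_{g(\alpha)=0}|A(\alpha)|=a^n\,|g(-1)|^{1-\eps}.
\end{equation}
Moreover, $a\ge2$ and $(2w)^d\ge2^{n-1}$.
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:norm} are positive integers, so it suffices to compare valuations at each $p$. If $v(\alpha)>0$, then $p\mid\ell$ and $B(\alpha)$ is a unit, so $v(A(\alpha))=nv(\alpha)$. If $v(\alpha)<0$, then $v(A(\alpha))=v(\alpha)$. Since $g$ is primitive and $|g(0)|=a$, the negative valuations of its roots sum to $-v(a)$ and the positive ones to $v(a)$. So the factor $a$ and the nonunit roots together contribute $nv(a)$ to the left side.

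Also, $v(g(-1))$ is the sum of $v(\alpha+1)$ over the unit roots of $g$. It remains to show that
\[
v(A(\alpha))=(1-\eps)\,v(\alpha+1)\qquad\text{for every unit root }\alpha .
\]
For such a root, $v(A(\alpha))=v(B(\alpha))$ by \eqref{eq:two}.

Let $n$ be odd. Then $A+B=z+1$ and $A=\frac{n+1}2(z+1)-n$. If $v(A(\alpha))>0$, these identities give $v(\alpha+1)>0$ and $p\mid n$. Then $p$ divides both $n$ and $F(-1)=(n^2-1)/8$, which is impossible.

Let $n$ be even. Then $A+B=2(z+1)$ and $A=(n+1)(z+1)-2n$. So $v(A(\alpha))>0$ implies $v(\alpha+1)>0$, by the first identity if $p$ is odd and by the second if $p=2$. Now suppose that $v(\alpha+1)>0$. Since $\alpha$ and $1/\alpha$ are distinct roots, $2v(\alpha+1)\le v(F(-1))=v(n/2)$. Hence $p\mid n$ and $v(\alpha+1)<v(2n)$, which gives $v(A(\alpha))=v(\alpha+1)$. This proves \eqref{eq:norm}.

For a complex root $\alpha$ we have $2^{1-\eps}<|A(\alpha)|<2w$. By \eqref{eq:norm}, $a^{n-1}=\prod|A(\alpha)|>1$ when $n$ is odd, and $a^n=\prod|A(\alpha)|/|\alpha+1|>1$ when $n$ is even. So $a\ge2$. Finally, \eqref{eq:norm} gives $a^{n-1}\le(2w)^d$.
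\end{proof}

From now on, suppose that $F$ is reducible. Write $F=gh$, where $g,h\in\Z[z]$ have degrees $1\le d\le d'$ and positive leading coefficients $a,b$. Put
\[
R=|\Res(g,h)|,\qquad r=d+1,\qquad r'=d'+1,\qquad y=\frac{n_0}{r},\qquad \eta=\frac1r .
\]
Then $r+r'=n_0$ and $y\ge2$.

\begin{corollary}\label{cor:elem}
We have $n\ge13$, and
\begin{equation}\label{eq:range}
w\ge\frac{15}2,\qquad w>2^{y-1},\qquad \eta\le\frac15,\qquad \eta<\frac{y}{2^{y-1}-1}.
\end{equation}
\end{corollary}

\begin{proof}
We have $ab=\ell$ and $a,b\ge2$. By Lemma~\ref{lem:roots}(c), $a$ and $b$ are coprime, so $\ell$ is not a prime power. For $n=4,\dots,12$ the values of $\ell$ are $3,2,5,3,7,4,9,5,11$. Hence $n\ge13$ and $w\ge15/2$.

Lemma~\ref{lem:norm} gives $\log_2(2w)\ge(n-1)/d>n/(d+1)\ge y$. The degree $d$ is even by Lemma~\ref{lem:roots}(a). Also $d\ne2$, because $(2n+2)^2<2^{n-1}$ for $n\ge13$. So $r\ge5$. Finally, $\eta=y/n_0$ and $n_0\ge w-1>2^{y-1}-1$.
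\end{proof}

\subsection{A lower bound for the resultant}

Define the function
\[
c(y)=\Bigl(1-\frac1y\Bigr)\log\frac{y^2}{y-1}.
\]
For $y\ge2$ it is increasing and at least $(1-1/y)\log4$.

\begin{proposition}\label{prop:lower}
We have
\begin{equation}\label{eq:exact}
R\;a^2\,|g(1)g(-1)\disc g|=N^d,
\end{equation}
and
\begin{equation}\label{eq:lower}
\frac1r\log(RN)\ge\Bigl(2-\frac2y\Bigr)\log w+c(y).
\end{equation}
\end{proposition}

\begin{proof}
At a complex root of $g$ we have $|\alpha B(\alpha)|=|A(\alpha)|$. Multiplying \eqref{eq:der} over these roots and using \eqref{eq:norm}, we get
\[
\prod_\alpha|F'(\alpha)|=\frac{N^d\,a^{2+\eps-n}}{|g(1)g(-1)|}.
\]
Since $d+d'=n-2-\eps$, substitution in \eqref{eq:resdisc} gives \eqref{eq:exact}.

Apply \eqref{eq:had} to $(z\mp1)g$, whose discriminant is $g(\pm1)^2\disc g$. Taking the geometric mean of the two inequalities gives $|g(1)g(-1)\disc g|\le a^{2d}r^r$. Thus $N^r\le RN(a^2r)^r$. The same argument applies to $h$, so
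\[
\frac1r\log(RN)\ge\log\frac{N}{a^2r},\qquad \frac1{r'}\log(RN)\ge\log\frac{N}{b^2r'} .
\]
Add these inequalities and use $ab=\ell$, $r+r'=n_0$ and \eqref{eq:w}. The result is
\[
\frac1r\log(RN)\ge\frac{r'}{n_0}\log\frac{w^2n_0^2}{rr'} .
\]
This is \eqref{eq:lower}, because $r'/n_0=1-1/y$ and $n_0^2/(rr')=y^2/(y-1)$.
\end{proof}

\subsection{An upper bound for the resultant}

\begin{proposition}\label{prop:upper}
If $p\nmid N$, then $p\nmid R$. If $p\mid N$ and $\nu=v_p(N^*)$, then
\begin{equation}\label{eq:upper}
v_p(R)\le\sum_{k=1}^{\nu-1}\min\Bigl(d,\ \frac{n_0}{p^k}-2\Bigr),
\end{equation}
except that $-2$ is replaced by $-1$ when $p=2$ and $n$ is even.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:roots}(c),
\begin{equation}\label{eq:cross}
v(R)=\sum v(\alpha-\beta),
\end{equation}
where $\alpha$ runs over the unit roots of $g$ and $\beta$ over the unit roots of $h$. For $p\nmid N$, the claim now follows from Lemma~\ref{lem:roots}(d).

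Let $p\mid N$. Let $m$ be the member of $\{n-1,n,n+1\}$ divisible by $p$; if $p=2$ and $n$ is odd, take the one divisible by $4$. Put $e=v(m)$. There are three cases, and we attach an integer $j_0\le e$ to each:
\[
\begin{array}{llll}
\text{I.}&p\text{ odd}: &\nu=e, &j_0=1;\\
\text{II.}&p=2,\ n\text{ even}: &\nu=e+1, &j_0=1;\\
\text{III.}&p=2,\ n\text{ odd}: &\nu=e-1, &j_0=\min(e,3).
\end{array}
\]

\emph{Step 1: clusters.} From \eqref{eq:two} we have
\begin{align*}
zS&=2^{-\eps}(n+1)(z^2-1)-(z^{n+1}-1)B,\\
S&=2^{1-\eps}n(z-1)-(z^{n}-1)B,\\
S&=2^{-\eps}(n-1)(z^2-1)-z(z^{n-1}-1)B.
\end{align*}
Use the identity that contains $z^m-1$, and call its first term on the right $V$. The numerical factor of $V$ has valuation $\nu\ge1$.

Modulo $p$, the polynomial $B$ is a nonzero multiple of $z$, $z+1$ or $1$, for $m=n+1$, $n$, $n-1$ respectively. If $m=n$ is odd, then $p\nmid F(-1)$. It follows that every unit root of $F$ is congruent to one of the $m/p^e$ roots of unity $\zeta\in K$ with $\zeta^{m/p^e}=1$.

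Fix such a $\zeta$ and put $t=z-\zeta$. Let $C_\zeta$ be the set of roots of $F$ in the disc $v(t)>0$, and let $d_\zeta$ be the number of roots of $g$ in $C_\zeta$. Only pairs in a common cluster $C_\zeta$ contribute to \eqref{eq:cross}, and $\sum_\zeta d_\zeta\le d$.

Let $\delta_\zeta\in\{0,1\}$ be the number of zeros of $B$ in the disc. Thus $\delta_\zeta=1$ exactly when $m=n$ is even and $\zeta\equiv-1$. Let $\kappa_\zeta$ be the number of roots of $(z-1)^3(z+1)^\eps$ in the disc, counted with multiplicity, so that $\kappa_1\ge3$. All of these zeros satisfy $v(t)\ge1$. Reduction modulo $p$ gives
\[
\#C_\zeta=p^e+\delta_\zeta-\kappa_\zeta .
\]

\emph{Step 2: the outer levels.} Suppose that $e>j_0$, and let $0<\tau\le1/\phi(p^{j_0+1})$. For $j\le e$, the coefficient of $t^{p^j}$ in $z^m-1$ has valuation $e-j$. Also $v_\tau(B)=\delta_\zeta\tau$. Hence $v_\tau\bigl((z^m-1)B\bigr)$ is at most
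\[
\begin{array}{lll}
e-1+(p+1)\tau<e&\text{in case I,}&\text{where }\tau\le1/(p^2-p),\\
e-1+3\tau<e+1&\text{in case II,}&\text{where }\tau\le1/2,\\
e-2+4\tau<e-1&\text{in case III,}&\text{where }\tau\le1/8.
\end{array}
\]
In each case this is less than $\nu\le v_\tau(V)$, so Lemma~\ref{lem:rouche} applies.

The roots of $z^m-1$ in the disc are the numbers $\zeta\xi$ with $\xi^{p^e}=1$. If $\xi$ has order $p^j>1$, then $v(\zeta\xi-\zeta)=1/\phi(p^j)$. Consequently, for $j_0<j\le e$, the cluster $C_\zeta$ contains exactly $\phi(p^j)$ roots with $v(t)=1/\phi(p^j)$. We call this set \emph{level $j$}. The remaining roots form the \emph{core}, and they satisfy $v(t)>1/\phi(p^{j_0+1})$. If $e=j_0$, the core is all of $C_\zeta$. In either case the core has $p^{j_0}+\delta_\zeta-\kappa_\zeta$ elements.

By integrality, each level is a single Galois orbit over $K$. So it belongs wholly to $g$ or wholly to $h$.

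Call a root \emph{earlier} than level $j$ if it lies in the core or in a level $j'<j$. The number of earlier roots is
\[
T_{\zeta,j}=p^{j-1}+\delta_\zeta-\kappa_\zeta\le\phi(p^j).
\]
For $p=2$, this inequality uses the fact that $\delta_\zeta=1$ forces $\zeta=1$. If $\alpha$ is earlier than level $j$, then $v(\alpha-\beta)=1/\phi(p^j)$ for every $\beta$ in that level, and these valuations sum to $1$.

So the pairs formed by level $j$ and earlier roots contribute to \eqref{eq:cross} the number of earlier roots that belong to the other factor. This number is at most $\min(d_\zeta,T_{\zeta,j})$. That is clear if level $j$ belongs to $h$. If it belongs to $g$, it follows from $T_{\zeta,j}\le\phi(p^j)\le d_\zeta$.

Put $k=e-j+1$. We have $\sum_\zeta\kappa_\zeta\ge3$ and $m\le n_0+2$. Also $\sum_\zeta\delta_\zeta$ is $0$ unless $m=n_0$, when it is at most $1$. Therefore
\[
\sum_\zeta T_{\zeta,j}\le \frac m{p^k}-3+\sum_\zeta\delta_\zeta\le\frac{n_0}{p^k}-2 .
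\]
The levels thus account for the terms $k=1,\dots,e-j_0$ of \eqref{eq:upper}.

\emph{Step 3: the cores.} It remains to count pairs inside a core. The sum of $v(t)$ over $C_\zeta$ is $v(F(\zeta))$, and each level contributes $1$ to it. So the sum over the core is
\[
H_\zeta=v(F(\zeta))-(e-j_0).
\]
For $\zeta\ne\pm1$ we have $v(F(\zeta))=v(V(\zeta))=\nu$. For $\zeta=\pm1$ we use \eqref{eq:val}. This gives $H_\zeta\le1$ in case I, in case III with $e=2$, and whenever $\zeta=1$. By integrality, such a core cannot meet both $g$ and $h$. This completes case I, and case III with $e=2$.

In the remaining cases $p=2$, $\zeta\ne1$ and $H_\zeta=2$. The core has $2$ elements in case II and $8$ elements in case III. Suppose that it meets both factors. Then it consists of two orbits, one in $g$ and one in $h$, and $v(t)$ sums to $1$ over each. Let their sizes be $s\le s'$. We claim that the pairs between them contribute at most $s$ to \eqref{eq:cross}.

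If $s<s'$, each of the $ss'$ pairs contributes $1/s'$, and the claim holds. If $s=s'$, take $\alpha$ in one orbit and apply Lemma~\ref{lem:roots}(d). The levels contribute $e-j_0$ to the sum there.
\begin{itemize}
\item In case II, $v(N)=e$. So the other root of the core contributes at most $1$.
\item In case III, $v(N)=e-1$, so the core contributes at most $2$. The orbit of $\alpha$ is the set of roots of an Eisenstein quartic in $t$, whose derivative is divisible by $2$. That orbit therefore contributes at least $1$, and the other orbit at most $1$.
\end{itemize}
Summing over the $s$ choices of $\alpha$ proves the claim.

Now $s\le\min(d_\zeta,2^{j_0-1})$, and there are $m/2^e-1$ roots of unity $\zeta\neq1$. In case II the cores contribute at most $\min(d,n/2^e-1)$. In case III they contribute at most
\[
\min\Bigl(d,\frac m{2^{e-2}}-4\Bigr)\le\min\Bigl(d,\frac{n_0}{2^{e-2}}-2\Bigr).
\]
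In both cases this is the term $k=\nu-1=e-j_0+1$ of the asserted bound.
\end{proof}

Define $f_p(1)=\eta$, and for $\nu\ge2$ define
\[
f_p(\nu)=\sum_{k=1}^{\nu-2}\min\Bigl(1,\frac y{p^k}\Bigr)+\min\Bigl(1+\eta,\frac y{p^{\nu-1}}\Bigr).
\]

\begin{corollary}\label{cor:upper}
We have
\begin{equation}\label{eq:upper2}
\frac1r\log(RN)\le\sum_{p^\nu\parallel N^*}f_p(\nu)\log p .
\end{equation}
\end{corollary}

\begin{proof}
Except when $p=2$ and $n$ is even, $v_p(N)=\nu$, and Proposition~\ref{prop:upper} gives
\[
v_p(RN)\le1+\sum_{k=1}^{\nu-1}\min\Bigl(r,\frac{n_0}{p^k}-1\Bigr)\le rf_p(\nu).
\]
In the exceptional case $v_2(N)=\nu-1\geq1$, and $v_2(RN)\le\sum_{k=1}^{\nu-1}\min(r,n_0/2^k)\le rf_2(\nu)$.
\end{proof}

\subsection{Comparison of the two bounds}

For $\mu>0$ put
\[
\Psi_\mu(y)=\sum_p\max_{\nu\ge1}\bigl(f_p(\nu)-\mu\nu\bigr)_+\log p .
\]
The right side of \eqref{eq:upper2} is at most $\mu\log N^*+\Psi_\mu(y)$, and $N^*<2w^3$. Combining this with \eqref{eq:lower}, we obtain
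\begin{equation}\label{eq:key}
\Bigl(2-\frac2y-3\mu\Bigr)\log w+c(y)-\mu\log2<\Psi_\mu(y)\qquad\text{for every }\mu>0 .
\end{equation}
We show that \eqref{eq:key} contradicts \eqref{eq:range}.

\medskip\noindent\emph{The range $2\le y\le4$.} Take $\mu=1/3$. The value $\nu=1$ contributes nothing, since $\eta<1/3$. We have $f_p(2)\le\min(6/5,y/p)$, and for $\nu\ge3$
\[
f_p(\nu)\le\min\Bigl(1,\frac yp\Bigr)+\sum_{k=2}^{\nu-1}\frac y{p^k}.
\]
A term $y/p^k$ with $p^k>12$ is less than $1/3$. So $f_p(\nu)-\nu/3$ is bounded by the largest entry in the middle column below, and each of these entries is at most the bound on the right.
\[
\begin{array}{lll}
\toprule
p&\text{candidates}&\text{bound}\\
\midrule
2&\min(\tfrac65,\tfrac y2)-\tfrac23,\quad \tfrac y4,\quad \tfrac{3y}8-\tfrac13&\tfrac12+\tfrac{y-2}3\\[2pt]
3&\tfrac y3-\tfrac23,\quad \min(1,\tfrac y3)+\tfrac y9-1&\tfrac{y-2}3\\[2pt]
5&\tfrac y5-\tfrac23&\tfrac{y-2}{15}\\[2pt]
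\ge7&\tfrac yp-\tfrac23&0\\
\bottomrule
\end{array}
\]
Hence $\Psi_{1/3}(y)\le0.347+0.705\,(y-2)$. The left side of \eqref{eq:key} is at least
\[
\Bigl(1-\frac2y\Bigr)\log\frac{15}2+\Bigl(1-\frac1y\Bigr)\log4-\frac13\log2 .
\]
This function is concave. It exceeds $0.462$ at $y=2$ and $1.816$ at $y=4$, where the linear bound equals $0.347$ and $1.757$. So \eqref{eq:key} fails on the whole interval.

\medskip\noindent\emph{The range $y\ge4$.} Take $\mu=1/2$. Since $w>2^{y-1}$, the left side of \eqref{eq:key} is at least the increasing function
\[
L(y)=\Bigl(\frac12-\frac2y\Bigr)(y-1)\log2+c(y)-\frac12\log2 .
\]
A prime $p\ge y$ contributes nothing to $\Psi_{1/2}$, because $f_p(1)<1/2$, $f_p(2)\le1$, and $f_p(\nu)\le y/(p-1)<3/2$ for $\nu\ge3$. For $p<y$ we use $f_p(\nu)\le\eta+\sum_{k<\nu}\min(1,y/p^k)$. This gives
\[
\Psi_{1/2}(y)\le\eta\sum_{p<y}\log p+\sigma(y),\qquad
\sigma(y)=\sum_p\sum_{k\ge2}\Bigl(\min\Bigl(1,\frac y{p^k}\Bigr)-\frac12\Bigr)_+\log p .
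\]

Let $U(y)=\frac15\sum_{p<y}\log p+\sigma(y)$. This is a nondecreasing upper bound for $\Psi_{1/2}(y)$. For $y\le10$, only $p^k=4,8,9,16$ enter $\sigma$, and we find the following values.
\[
\begin{array}{cccccc}
\toprule
{[y_1,y_2]}&[4,5]&[5,6]&[6,7]&[7,8]&[8,10]\\
\midrule
L(y_1)>&0.908&1.396&1.876&2.344&2.802\\
U(y_2)<&0.853&1.384&1.592&2.190&2.399\\
\bottomrule
\end{array}
\]
So \eqref{eq:key} fails for $4\le y\le10$.

For $y\ge10$, the estimates \eqref{eq:RS} and \eqref{eq:range} give
\[
\eta\sum_{p<y}\log p<\frac{1.02\,y^2}{2^{y-1}-1}<0.2,\qquad
\sigma(y)\le\frac12\sum_{p^k\le2y,\ k\ge2}\log p<1.01\sqrt y .
\]
On the other hand,
\[
L(y)\ge\frac{y-6}2\log2+c(10)>0.346\,(y-6)+2.167 .
\]
The last expression exceeds $0.2+1.01\sqrt y$ at $y=10$, where the values are $3.551$ and $3.393\ldots$, and it grows faster thereafter. So \eqref{eq:key} fails here too.

No factorization $F=gh$ exists, and Theorem~\ref{thm:main} is proved.\qed

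\section{Common and multiple zeros of trigonometric Wronskians}\label{sec:zeros}

\begin{theorem}\label{thm:coprime}
If $2\le m<n$, every common zero of $W_m$ and $W_n$ in $\mathbb C$ lies in $\frac\pi2\Z$. In particular, Conjecture~\ref{c1} holds.
\end{theorem}

\begin{proof}
By \eqref{eq:SW} and \eqref{eq:F}, a common zero outside $\frac\pi2\Z$ gives a common root of $F_m$ and $F_n$. Then $m\ge4$, since $F_2=F_3=1$. Both polynomials are primitive and irreducible, with positive leading coefficients, so $F_m=F_n$. Equality of degrees forces $m=2j$ and $n=2j+1$ with $j\ge2$. But then the leading coefficients are $2j-1$ and $j$, which differ.
\end{proof}

The next result is a trigonometric counterpart of the simplicity theorems in \cite{WZ}. As in that paper, a multiple zero is pushed down to smaller Wronskians.

\begin{theorem}
If $2\le m<n$, every zero of $\Wr[\sin\theta,\sin m\theta,\sin n\theta]$ in $\mathbb C\setminus\frac\pi2\Z$ is simple.
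\end{theorem}

\begin{proof}
The function $u_k=W_k/\sin\theta$ is a nonzero solution of $u''=(2\sin^{-2}\theta-k^2)u$. By Jacobi's identity, the three-term Wronskian equals $Y\sin\theta$, where $Y=\Wr[u_m,u_n]$. The differential equation gives $Y'=(m^2-n^2)u_mu_n$.

Suppose that $Y(\theta_0)=Y'(\theta_0)=0$ with $\theta_0\notin\frac\pi2\Z$. Then one of $u_m,u_n$ vanishes at $\theta_0$, and its derivative does not. Since $Y(\theta_0)=0$, the other one vanishes as well. This contradicts Theorem~\ref{thm:coprime}.
\end{proof}

\section{Billiard tables with an invariant curve of constant angle}\label{sec:bill}

Let $\gamma$ be a closed convex $C^2$ curve with positive curvature. Parametrize it by its tangent angle $s$, so that $\gamma'(s)=\rho(s)e^{is}$, where $\rho$ is the radius of curvature. Fix $\delta\in(0,\pi/2)$. We say that $\gamma$ has the \emph{$\delta$-Gutkin property} if every chord that leaves $\gamma$ at angle $\delta$ also arrives at angle $\delta$. Equivalently, these chords form an invariant curve of the billiard map.

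Gutkin \cite{G12} reduced this property to a condition on the Fourier coefficients of $\rho$, and we repeat his short computation below. Theorem~\ref{thm:coprime} turns that condition into a complete classification.

\begin{theorem}
A noncircular curve $\gamma$ has the $\delta$-Gutkin property if and only if there is an integer $n\ge4$ such that $\tan n\delta=n\tan\delta$ and
\[
\rho(s)=c_0+c_1\cos n(s-s_0)
\]
for some real constants $s_0$ and $0<c_1<c_0$. The integer $n$ is determined by $\delta$, and $\cos2\delta$ is algebraic of degree $\lfloor n/2\rfloor-1$.
\end{theorem}

\begin{proof}
The property says that, for every $s$, the chord from $\gamma(s-\delta)$ to $\gamma(s+\delta)$ is parallel to $e^{is}$. That is,
\[
\int_{-\delta}^{\delta}\rho(s+t)\sin t\,dt=0\qquad\text{for all }s .
\]
Let $\rho_k$ be the Fourier coefficients of $\rho$. Since $\gamma$ is closed, $\rho_{\pm1}=0$. For $k\ge2$ we have $W_k'(t)=(1-k^2)\sin t\sin kt$, so
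\[
\int_{-\delta}^{\delta}e^{ikt}\sin t\,dt=\frac{2iW_k(\delta)}{1-k^2}.
\]
Thus the property holds if and only if $\rho_kW_k(\delta)=0$ for all $k\ge2$.

By Theorem~\ref{thm:coprime}, at most one $k\ge2$ satisfies $W_k(\delta)=0$, and such a $k$ is at least $4$. This gives the stated form of $\rho$ and the uniqueness of $n$. By Theorem~\ref{thm:main}, the nonreal number $e^{2i\delta}$ has degree $\deg F_n=2\lfloor n/2\rfloor-2$. Hence $\cos2\delta$ has half that degree.
\end{proof}

\end{document}
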